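\documentstyle[preprint,aps]{revtex}
\begin{document}

\title{Inelastic light, neutron, and X-ray scatterings from glasses in which no vibration propagates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued that the linear dispersion seen in glasses by inelastic X-ray scattering can come from non-propagating modes. This question is answered here within three-dimensional harmonic elasticity. Any glass can be modified, by weakly modulated shells of arbitrarily small volume fraction, so that all its modes become localized, down to zero frequency. At a given resolution its X-ray, Raman and neutron spectra change arbitrarily little. The same spectra are also produced by a periodic solid whose modes are all Bloch waves. A Brillouin line of width $\Gamma$ and slope $v$ does force energy to travel a distance of order $v/\Gamma$. This distance is optimal: there are statistically isotropic solids of arbitrarily weak elastic contrast, with arbitrarily sharp lines, in which the energy stays within a constant times $v/\Gamma$ forever.
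\end{abstract}

\section{INTRODUCTION}

The boson peak of glasses is commonly attributed to spatial fluctuations of the elastic constants \cite{Schi}. In the same frequency range, inelastic X-ray scattering (IXS) shows a peak whose frequency is proportional to the momentum transfer $Q$. Some authors took this as evidence of propagating sound \cite{Masc}, and others disputed it \cite{Foret}. Duval and Mermet \cite{DM} proposed that non-propagating modes of cohesive domains can give such a dispersion. Duval {\it et al.} \cite{Duval} supported this view by comparing the Raman and neutron boson peaks of a plasticized polymer. They assigned the IXS peak to zone-edge modes of nearly periodic clusters of heterogeneities. Their argument is qualitative. It does not provide a medium whose modes are shown not to propagate, and it does not say how sharp the line of such a medium can be.

In a disordered chain, a linear dispersion does coexist with localized modes \cite{Mont}, but in one dimension localization is the rule. In three dimensions, field theory \cite{John} and simulations \cite{Allen,Mossa} find localized modes only at high frequency. A sharp line is then taken as the signature of propagating modes, and the loss of sharpness at the Ioffe--Regel limit as the onset of diffusion \cite{Allen,Belt}. The proofs of localization for three-dimensional classical waves that are known to us concern the edges of band gaps \cite{FK,CT}. At low frequency, the rigorous results go the other way: they are lower bounds on the extent of the modes \cite{DG}.

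In the first part of this paper, an arbitrary glass is modified by a hierarchy of weak Bragg shells, and its three inelastic spectra are shown to be almost unaffected. In the second part, it is proved that all the modes of the modified glass are localized. The distance of propagation that an IXS line can establish is then determined, up to a constant factor.

Several ingredients are borrowed. Spherical Bragg cavities \cite{Xu}, omnidirectional elastic mirrors \cite{Bria} and combinations of many low-contrast gratings \cite{Mai} are known in wave engineering. Decoupling by sparse barriers goes back to Refs.~\cite{SS,KMP} (see Ref.~\cite{BSS} for several dimensions), and spectral averaging to Refs.~\cite{SW,CH}.

\section{RAMAN, NEUTRON AND X-RAY SPECTRA OF A GLASS CONTAINING WEAK BRAGG SHELLS}

\subsection{Model and main result}

The density is uniform and equal to 1. A {\it glass} is any stationary random field of stiffness tensors with $0<a_-\le A(x)\le a_+$. With $e(u)$ the strain, the dynamical operator $H=e^\dagger Ae$ is defined by
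$$h(u,\varphi)=\int e(\varphi)^*:A\,e(u)\,dx .$$
We write $E=\omega^2$, $\langle\cdot\rangle$ for the disorder average, and $\|\cdot\|$ for the $L^2$ norm. For a region $D$,
$$\|u\|_D^2=\int_D\left(|u|^2+|e(u)|^2\right)dx .$$
For $D={\bf R}^3$ this norm is written $\|u\|_X$, and its dual $\|\cdot\|_*$. By Korn's inequality, $X$ is the Sobolev space $H^1$.

Three standard facts will be used. Signals travel at a bounded speed. A clamped body of diameter $d\ge1$ has at most $Cd^3(1+E)^{3/2}$ eigenvalues below $E$. For a real function $\chi$, with $\odot$ the symmetrized product,
\begin{equation}\label{comm}
h(\chi u,\varphi)-h(u,\chi\varphi)=\int \left[e(\varphi)^*:A(\nabla\chi\odot u)-(\nabla\chi\odot\varphi)^*:A\,e(u)\right]dx .
\end{equation}

Light and X-rays couple to the strain through a tensor $P_q=P(x)e^{iq\cdot x}$. For X-rays, $P$ is the identity and $q=Q$. For Raman scattering, $P$ is the elasto-optic tensor contracted with the two polarizations. It is assumed to be jointly stationary with $A$, bounded, and of bounded gradient. Let $u$ solve $\ddot u+Hu=e^\dagger P_q$, starting from rest. For any weight $\chi$ of unit integral, stationarity and the spectral theorem give
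\begin{equation}\label{phi}
\Phi(t)=\left\langle\int\chi\,P_q^*:e(u(t))\,dx\right\rangle=\int_0^\infty(1-\cos\omega t)\,S(d\omega).
\end{equation}
The positive measure $S$ is the classical one-phonon spectrum divided by $k_BT$. For X-rays, $J(Q,d\omega)=\omega^2S(d\omega)/Q^2$ is the longitudinal current spectrum. It is the spectral measure of a longitudinal plane wave, and has unit weight.

Neutrons give the integrated density of states $N(E)=\lim_{d\to\infty}n(d,E)/d^3$. Here $n(d,E)$ is the mean number of eigenvalues not exceeding $E$ in a clamped cube of side $d$.

Fix an isotropic stiffness $A_0$, a small contrast $\delta>0$, and an exponent $0<\kappa<1/4$. The constants $c,C$ depend on these and on $a_\pm$, but not otherwise on the glass. In the estimates of spectra they also depend on bounds for $P$, $\nabla P$, $q$ and $E$.

\medskip\noindent{\bf Theorem 1.} {\it For every glass $A$ and every large length $R$, there is a glass $A^R$ with the following properties.

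(1) Outside a system of shells of volume fraction at most $CR^{-\kappa}$, one has $|A^R-A|\le C/R$. In the shells, $A^R$ is isotropic and $|A^R-A_0|\le\delta$. If $A$ is statistically isotropic, or mixing, so is $A^R$.

(2) For all $t\ge0$,
\begin{equation}\label{same}
|\Phi^R(t)-\Phi(t)|\le C\left(t/R+R^{-\kappa}\right).
\end{equation}
Moreover $N^R(E)\le N(E+CR^{-1/2})+CR^{-\kappa}$, and the same holds with $N$ and $N^R$ exchanged.

(3) Almost surely, the whole spectrum of $A^R$ is pure point. Every normalized mode obeys $\|u\|_{|x|>r}\le\exp(-cr^{\kappa/2})$ for large $r$.

(4) For each $\epsilon>0$ there are $K$ and $R_1$ such that the following holds for $R\ge R_1$ and $L\ge KR$. Give the solid an initial velocity $f\in X$ supported in $|x|<R/2$, and keep the part of the motion with frequencies between $L^{-1+4\kappa}$ and $R$. With probability at least $1-\epsilon$, its energy in $|x|>L$ stays below $\exp(-L^{\kappa/2})\|f\|_X^2$ at all times.}
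\medskip

For an even smooth function $g$ with $g(0)=0$, one can write $g(\omega)=\int\hat g(t)(\cos\omega t-1)\,dt$. If $g$ is a resolution function of unit height and width $\gamma$, Eq.~(\ref{same}) therefore gives
\begin{equation}\label{res}
\left|\int g\,dS^R-\int g\,dS\right|\le C\left(\frac1{\gamma R}+R^{-\kappa}\right).
\end{equation}
Thus the modified glass inherits the boson peaks, the dispersion and the linewidths of the original one, at any resolution $\gamma\gg1/R$.

\subsection{A weak mirror for all angles and polarizations}

Consider first a laminate with Lam\'e coefficients $\lambda(x_3),\mu(x_3)$. Let $H_p$ be its operator on the waves $y(x_3)e^{ipx_1}$. The corresponding energy norm $\|y\|_p^2$ is equivalent to $\int(|y'|^2+(1+p^2)|y|^2)$, uniformly in $p$.

\medskip\noindent{\bf Lemma 1.} {\it There are finitely many isotropic laminates within $\delta/2$ of $A_0$ with the following property. For each $E\in[1,4]$ and $p\ge0$, one of them satisfies
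\begin{equation}\label{gap}
\|y\|_p\le C\|(H_p-z)y\|_{p,*}\qquad\mbox{for all $y$ and all }|z-E|\le c_0E .
\end{equation}
The constants $C$ and $c_0>0$ do not depend on $E$ or $p$.}
\medskip

{\it Proof.} For large $p$, the form of $H_p-E$ is uniformly coercive for any of these laminates. Invertibility is an open condition in $(z,p)$. By compactness it is thus enough to find one laminate for each fixed pair $(E,p)$.

Take constants $\bar\lambda,\bar\mu$ close to those of $A_0$, and put
$$\alpha^2=\frac{E}{\bar\lambda+2\bar\mu}-p^2,\qquad \beta^2=\frac E{\bar\mu}-p^2,\qquad \cos\vartheta=\frac{2\bar\mu p^2}{E}-1 .$$
For real $\beta$, $\vartheta$ is the angle between $(p,0,\beta)$ and $(p,0,-\beta)$. The constants can be chosen so that $\alpha$, $\beta$, $\cos\vartheta$ and $\cos2\vartheta$ are all nonzero. Set
$$\lambda=\bar\lambda+2s\cos2\alpha x_3,\qquad \mu=\bar\mu+2s\cos2\beta x_3 ,$$
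omitting any cosine whose wavenumber is imaginary. If both are imaginary, $E$ is below the spectrum. If both are real, $0<\alpha<\beta$.

Call resonant the longitudinal plane waves with normal wavenumber $\pm\alpha+\tau$, and the transverse ones with $\pm\beta+\tau$, where $|\tau|$ is below a small fixed bound. The modulation of $\lambda$ couples only longitudinal waves. The modulation of $\mu$ takes no resonant longitudinal wave to a resonant wave, because $2\beta-\alpha>\beta$. Between wavevectors $k,k'$ and polarizations $n,n'$, its matrix element is
$$s\,[(k\cdot k')(n\cdot n')+(k\cdot n')(k'\cdot n)] .$$
This vanishes between a shear wave polarized in the plane of incidence and one polarized normal to it.

On the resonant waves, $H_p-E$ therefore splits into blocks
$$\left(\begin{array}{cc} m(2\zeta\tau+\tau^2)& s\,g(\tau)\\ s\,g(\tau)& m(-2\zeta\tau+\tau^2)\end{array}\right),$$
with $(m,\zeta)=(\bar\lambda+2\bar\mu,\alpha)$ or $(\bar\mu,\beta)$. For the three polarizations, $g(0)$ equals, up to sign, $|k|^2$, $|k|^2\cos\vartheta$ and $|k|^2\cos2\vartheta$. None of these vanishes. The determinant, $-m^2\tau^2(4\zeta^2-\tau^2)-s^2g^2$, has modulus at least $c(\tau^2+s^2)$. The inverse of each block is hence bounded by $C/s$.

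On the non-resonant waves, $H_p-E$ has a bounded inverse for small $s$. Eliminating them changes the resonant part by $O(s^2)$. So $H_p-E$ is invertible for small $s>0$. $\Box$

\medskip
The laminates are now bent into a shell $\Sigma=\{b\le|x|\le b+b^{1-\kappa}\}$, which is to reflect all $E$ in
$$I(b)=[\,b^{-2+6\kappa},\,b^2\,].$$
For each integer $j$ such that $4^j[1,4]$ meets $[b^{-2+6\kappa}/2,b^2]$, compress each laminate of Lemma 1 by the factor $2^j$. Give each of these $O(\ln b)$ profiles one spherical layer of $\Sigma$, all of equal thickness. The result is called the mirror of radius $b$.

\medskip\noindent{\bf Lemma 2.} {\it Let $b$ be large. Let the stiffness in $\Sigma$ be that of the mirror times a constant in $[1,2]$, and let it be arbitrary elsewhere. For each $E\in I(b)$ there is an operator $\Pi$, self-adjoint in $L^2$ and bounded on $X$, which leaves functions unchanged in $|x|<b$ and sets them to zero beyond $\Sigma$. If $u\in X$ solves $(H-z)u=0$ in $\Sigma$ with $|z-E|\le c_0E$, then for all $\varphi\in X$
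\begin{equation}\label{leak}
|h(\Pi u,\varphi)-h(u,\Pi\varphi)|\le e^{-b^\kappa}\|u\|_\Sigma\|\varphi\|_X .
\end{equation}}

{\it Proof.} Divide $E$ and $z$ by the constant factor. Choose $j$ with $E\in4^j[1,4]$, and take $2^{-j}$ as the unit of length. The radius becomes $b'\ge cb^{3\kappa}$, and each layer has thickness $w\ge cb^{2\kappa}/\ln b$.

Expand $u$ in vector spherical harmonics of degree $\ell$, with radial, spheroidal and toroidal amplitudes $y_1/r$, $y_2/r$, $y_3/r$. Different harmonics decouple on every sphere. With $k^2=\ell(\ell+1)$, the energy of one harmonic is the integral over $r$ of \cite{DT}
\begin{eqnarray*}
&&\Big(\lambda+\frac{2\mu}3\Big)\Big|y_1'+\frac{y_1-ky_2}{r}\Big|^2+\frac\mu3\Big|2y_1'+\frac{ky_2-4y_1}{r}\Big|^2+\mu\Big|y_2'+\frac{ky_1-2y_2}{r}\Big|^2\\
&&\qquad+\;\mu\Big|y_3'-\frac{2y_3}{r}\Big|^2+\mu\,\frac{k^2-2}{r^2}\left(|y_2|^2+|y_3|^2\right).
\end{eqnarray*}
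For $\ell=0$ only $y_1$ is present. Replace $k/r$ by $p=k/b'$ and drop the other terms in $1/r$. What remains is the planar form for the wave $(iy_2,y_3,y_1)e^{ipx_1}$. In the shell the two forms differ by at most $C(b^{-\kappa}+1/b')$ in the norm $\|\cdot\|_p$, uniformly in $\ell$. The two norms are comparable for the same reason.

For each $\ell$, select the layer of scale $j$ whose laminate satisfies Eq.~(\ref{gap}) at this $p$. Let $v$ have degree $\ell$ and be supported in that layer, at unit distance from its faces. The test functions in Eq.~(\ref{gap}) can be cut off to the layer, so
$$\|v\|_X\le C\|(H-z)v\|_* .$$
Apply this to $v=\chi u_\ell$, where $u_\ell$ is the component of degree $\ell$ and $\chi$ is a radial cutoff of slope at most $1/d$. By Eq.~(\ref{comm}), the norm of $u_\ell$ on a sublayer is at most $C/d$ times its norm on the sublayer widened by $d$ on each side. Fix $d$ so that $C/d\le1/2$, and iterate. On the middle third of the layer, the norm of $u_\ell$ is at most $Ce^{-cw}\|u_\ell\|_\Sigma$.

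Let $\Pi$ multiply the component of degree $\ell$ by a radial function that falls linearly from 1 to 0 across this middle third. Apply Eq.~(\ref{comm}) to each $\ell$ and sum by the Cauchy--Schwarz inequality. Restoring the units costs a power of $b$. Finally, $b^Ce^{-cw}\le e^{-b^\kappa}$ for large $b$. $\Box$

\subsection{Arrangement of the shells}

For $n\ge1$, put $R_n=2^{n^2}R$. Take independent Poisson processes of intensities $R_n^{-3}$, independent of the glass. Each point of the $n$th process is the center of a candidate mirror of radius $R_n$. A candidate is discarded in two cases:
\begin{itemize}
\item another center of the same level lies within $4R_n$;
\item its outer ball meets the shell of a candidate of higher level.
\end{itemize}
The remaining shells are disjoint. In each of them, replace $A$ by the mirror profile.

Next, for each remaining shell, draw an independent number $\tau$, uniform in $[0,1]$. Multiply the stiffness in the ball bounded by its inner face by $1+\tau/R_n$. This defines $A^R$. The product of these factors is $1+O(1/R)$ everywhere, and it is constant on each shell.

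Counting the possible centers gives
\begin{equation}\label{hit}
{\rm Prob}\{\mbox{a candidate shell of level $n$ meets }|x|\le r\}\le C\left(r/R_n+R_n^{-\kappa}\right).
\end{equation}
Summing over $n$ with $r=0$ bounds the volume fraction. The construction commutes with rigid motions, and a marked Poisson process is mixing. This proves part (1).

\subsection{The three spectra}

Put $T=1+t$, and take for $\chi$ in Eq.~(\ref{phi}) a smooth weight of radius $T$. Because the speed is bounded, only the medium and the source in a ball of radius $CT$ matter. Let $\tilde P$ be $P_q$ smoothly cut off outside that ball. Then
$$u(t)=H^{-1}(1-\cos t\sqrt H)\,e^\dagger\tilde P,\qquad \|e(u)\|\le C\|\tilde P\|\le CT^{3/2}.$$
Both $\chi P_q$ and $\varphi=e^\dagger(\chi P_q)$ have $L^2$ norm at most $CT^{-3/2}$. The random variable averaged in Eq.~(\ref{phi}) is therefore bounded by $C$ in every realization.

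By Eq.~(\ref{hit}), a shell meets the ball with probability at most $C(t/R+R^{-\kappa})$. If none does, we may suppose that $|A^R-A|\le C/R$ everywhere. Duhamel's formula then gives
$$(\varphi,u^R(t)-u(t))=-\int_0^t\left(e\Big(\frac{\sin[(t-s)\sqrt{H^R}]}{\sqrt{H^R}}\varphi\Big),\,(A^R-A)\,e(u(s))\right)ds .$$
Its modulus is at most $CtR^{-1}\|\varphi\|\,\|\tilde P\|\le Ct/R$. This proves Eq.~(\ref{same}).

For any glass,
$$d^{-3}n(d,E)\le N(E)\le(d-w)^{-3}\,n(d,E+C/w^2).$$
The first inequality follows by packing clamped cubes. For the second, take a partition of unity $\sum\chi_i^2=1$ on cubes that overlap by $w$. Then $\sum h(\chi_iu,\chi_iu)\le h(u,u)+Cw^{-2}\|u\|^2$, and the min-max principle applies.

Choose $d=R^{1/2}$ and $w=R^{1/4}$. Except with probability $CR^{-\kappa}$, a cube meets no shell, and its eigenvalues change by a factor $1+O(1/R)$. The exceptional cubes contribute at most $Cd^3R^{-\kappa}$ to $n$. This completes part (2).

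\section{INELASTIC X-RAY SCATTERING AND NON-PROPAGATING MODES. DISCUSSION}

\subsection{Nested mirrors}

Consider the event that exactly one center of level $n$ lies within $5R_n$ of the origin, and that it lies within $R_n/2$. These events are independent, and have a common probability $p_0>0$. The corresponding candidate is contained in $|x|<3R_n$. By Eq.~(\ref{hit}), it is discarded with probability at most $C(2^{-2n}+2^{-\kappa n^2})$.

Let $\Omega_M$ be the event that, for every $m\ge M$, such a mirror exists and is kept at some level in $[m,m+\sqrt m]$. Then
$$1-{\rm Prob}(\Omega_M)\le\sum_{m\ge M}\left[(1-p_0)^{\sqrt m}+C2^{-2m}+C2^{-\kappa m^2}\right].$$
This tends to zero as $M\to\infty$, uniformly in $R$. On $\Omega_M$, with $M$ large, the origin is enclosed by nested mirrors $\Sigma_1,\Sigma_2,\ldots$ whose radii satisfy
$$2b_k\le b_{k+1}\le b_k^2 .$$
They are selected from the positions alone. The ball inside $\Sigma_1$ will be called the cavity. From now on $H$ is the operator of $A^R$.

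For $k\ge2$, let $H_k$ be the clamped operator on the region between the inner face of $\Sigma_{k-1}$ and the outer face of $\Sigma_{k+1}$. Define
$$G=\left\{E\in I(b_1):\ {\rm dist}(E,{\rm spec}\,H_k)\ge e^{-b_{k-1}^\kappa/2}\ \mbox{ for all }k\ge2\right\}.$$
This set does not depend on the stiffness in the cavity. Since $b_{k+1}\le b_{k-1}^4$, the operator $H_k$ has at most $Cb_{k-1}^{15}$ eigenvalues below $b_1^2+1$. For large $R$, the Lebesgue measure of the excluded set therefore satisfies
\begin{equation}\label{bad}
|I(b_1)\setminus G|\le\theta,\qquad\mbox{where }\ \theta=e^{-b_1^\kappa/4}.
\end{equation}

\noindent{\bf Lemma 3.} {\it Let $E\in G$ and $0\le\eta\le c_0E$. If $u\in X$ solves $(H-E-i\eta)u=0$ outside the cavity, then}
\begin{equation}\label{decay}
\|u\|_{{\rm beyond}\ \Sigma_1}\le\theta\,\|u\|_{\Sigma_1}.
\end{equation}

{\it Proof.} Put $z=E+i\eta$ and $a_k=\|u\|_{\Sigma_k}$. For $k\ge2$, let $m_k\ge a_k$ be the norm of $u$ on the region between $\Sigma_{k-1}$ and $\Sigma_{k+1}$. With the operators of Lemma 2, set $\Theta=\Pi_{k+1}-\Pi_{k-1}$. The function $\Theta u$ equals $u$ on that region and satisfies the clamped condition of $H_k$.

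Test the equation for $u$ against $\Theta\varphi$, and use Eq.~(\ref{leak}) on both shells. This gives
$$\|(H_k-z)\Theta u\|_*\le e^{-b_{k-1}^\kappa}(a_{k-1}+a_{k+1}).$$
As a map from the dual norm to the energy norm, $(H_k-z)^{-1}$ is bounded by $C(1+E)e^{b_{k-1}^\kappa/2}$. Hence
$$m_k\le\theta_k(a_{k-1}+a_{k+1}),\qquad \theta_k=Cb_1^2e^{-b_{k-1}^\kappa/2}\le\theta/2 .$$
The $a_k$ are bounded and the $\theta_k$ are summable, so $\sum m_k$ is finite. It obeys $\sum m_k\le(\theta/2)(a_1+2\sum m_k)$. Since $\theta\le1/2$, we obtain $\sum m_k\le\theta a_1$. $\Box$

\medskip
The random factor of the cavity makes the excluded frequencies harmless. The next lemma is spectral averaging \cite{SW,CH}, written for a perturbation of the stiffness. We denote by $1_Z(H)$ the spectral projector on $Z$.

\medskip\noindent{\bf Lemma 4.} {\it Let $f\in X$ be supported in the cavity. Averaging over the number $\tau$ of the cavity alone gives}
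\begin{equation}\label{aver}
\int_0^1\|1_{I(b_1)\setminus G}(H)f\|^2\,d\tau\le Cb_1^5\,\theta\,\|f\|_X^2 .
\end{equation}

{\it Proof.} Write $H=\tilde H+\sigma B^\dagger B$ with $\sigma=\tau/b_1$. Here $\tilde H$ and $\tilde A$ correspond to $\tau=0$, and $B$ is $\tilde A^{1/2}e$ restricted to the cavity. For ${\rm Im}\,z>0$, the operator $Y=B(\tilde H-z)^{-1}B^\dagger$ is bounded and ${\rm Im}\,Y\ge0$. The resolvent identity gives
$$B(H-z)^{-1}B^\dagger=Y(1+\sigma Y)^{-1}.$$

Replace $Y$ by $Y+i\gamma$ with $\gamma>0$. The right-hand side becomes $(Y^{-1}+\sigma)^{-1}$. It is analytic for ${\rm Im}\,\sigma\le0$, has positive imaginary part for real $\sigma$, and behaves as $1/\sigma$ at infinity. Closing the contour,
$$\int_{-\infty}^\infty{\rm Im}\,(g,(Y^{-1}+\sigma)^{-1}g)\,d\sigma=\pi\|g\|^2 .$$
Restrict the integral to $0\le\sigma\le1/b_1$, let $\gamma\to0$, and apply Stone's formula. For any bounded Borel set $Z$ independent of $\tau$,
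$$\int_0^1\|1_Z(H)B^\dagger g\|^2d\tau\le b_1|Z|\,\|g\|^2 .$$
Take $g=Bf$. Since $Hf=(1+\sigma)B^\dagger Bf$, and $E\ge b_1^{-2}$ on $I(b_1)$, Eq.~(\ref{bad}) yields the claim. $\Box$

\subsection{Localization of all the modes}

The spectrum in $G$ is pure point. Indeed, let $f$ be supported in the cavity. For almost every $E$ with respect to its spectral measure, $\|(H-E-i\eta)^{-1}f\|\to\infty$ as $\eta\downarrow0$. Let $u_\eta$ be this vector normalized in $L^2$. It is bounded in $X$, and $(H-E)u_\eta\to0$.

If $E\in G$, Eq.~(\ref{decay}) keeps at least half of the norm of $u_\eta$ in a fixed ball. By Rellich's theorem a subsequence has a nonzero weak limit, which is an eigenfunction. Eigenvalues form a countable set, so the spectral measure of $f$ is atomic on $G$.

Almost surely some $\Omega_M$ occurs. The sequence of mirrors can then be started at any $\Sigma_k$, which gives increasing sets $G_k$. The intervals $I(b_k)$ increase to $(0,\infty)$, and $H$ has no kernel. By Lemma 4, the spectral measure of each smooth compactly supported $f$ is almost surely carried by $\bigcup G_k$. A countable dense family of such $f$ shows that the whole spectrum is pure point, with all eigenvalues in $\bigcup G_k$.

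For each mode, Eq.~(\ref{decay}) then gives $\|u\|_{|x|>3b_k}\le e^{-b_k^\kappa/4}\|u\|_X$ for all large $k$. Together with $b_{k+1}\le b_k^2$, this proves part (3).

For part (4), choose $M$ with ${\rm Prob}(\Omega_M)\ge1-\epsilon/2$. Let $m$ be the largest integer such that $3R_n\le L$ for $n=\lfloor m+\sqrt m\rfloor$. Fix $K$ so that $L\ge KR$ implies $m\ge M$. By maximality $L\le2^{Cm^{3/2}}R_m$, while $L\ge2^{m^2}$. If $M$ is large, it follows that $R_m\ge L^{1-\kappa}$.

Start the sequence of mirrors at a level in $[m,m+\sqrt m]$. Then $L^{1-\kappa}\le b_1\le L/3$. The cavity contains the support of $f$, and $I(b_1)$ contains the squares of all the frequencies considered.

The total energy of the component outside $G$ is conserved. By Lemma 4 and Markov's inequality, it is at most $C\epsilon^{-1}b_1^5\theta\|f\|_X^2$, except with probability $\epsilon/2$.

The component in $G$ is a sum of orthonormal modes, each of norm at most $\theta'=Cb_1\theta$ beyond $\Sigma_1$. There are at most $Cb_1^6$ such modes. To see this, take any $n_0\le1/\theta'$ of them. Every normalized combination has norm at most $\theta'\sqrt{n_0}\le1/2$ beyond $\Sigma_1$. Cutting it off between $|x|=3b_1$ and $4b_1$ leaves an $L^2$ norm of at least $1/2$ and an energy of at most $Cb_1^2$. The eigenvalue count for a clamped ball gives $n_0\le Cb_1^6$. This is far below $1/\theta'$, so it bounds the total number.

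By the Cauchy--Schwarz inequality, and since $\omega\ge1/b_1$, the energy of this component beyond $\Sigma_1$ never exceeds $Cb_1^8\theta'^2\|f\|^2$. As $b_1\ge L^{1-\kappa}$, both contributions are much smaller than $\exp(-L^{\kappa/2})\|f\|_X^2$ for large $R$. Theorem 1 is proved. $\Box$

\medskip
For a fixed smooth $f$ of compact support, the frequencies omitted in part (4) carry an energy of at most
$$C\left(R^{-2}\|f\|_X^2+L^{-2+8\kappa}\|(-\Delta)^{-1/2}f\|^2\right).$$
This follows from $H\le C(-\Delta)$ and $H^{-1}\le C(-\Delta)^{-1}$, and it tends to zero as $R\to\infty$. By density, any fixed initial velocity in $L^2$ keeps all but an arbitrarily small fraction of its energy within $KR$, with the probability stated in part (4).

\subsection{What a Brillouin line establishes}

Fix a range $0<Q_1\le|Q|\le Q_2$. A glass is said to have a line of slope $v$ and width $\Gamma$ if, throughout this range, $J(Q,\cdot)$ has at least $95\%$ of its weight in $|\omega-v|Q||\le\Gamma$. Fix also a real longitudinal initial velocity $f$ with $\|f\|=1$, whose Fourier transform is smooth and supported in this range.

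\medskip\noindent{\bf Theorem 2.} {\it (1) There is a length $r_0$, depending only on $f$, with the following property. In any glass having a line with $v/\Gamma\ge r_0$, at least one quarter of the mean energy lies beyond the distance $v/20\Gamma$ at the time $1/10\Gamma$.

(2) Let $v$ be the longitudinal velocity of $A_0$, and let $\epsilon,\delta>0$. There is a constant $K'$ such that, for every small $\Gamma$, some statistically isotropic and mixing glass within $\delta$ of $A_0$ has a line of slope $v$ and width $\Gamma$, while all its modes are localized. With probability at least $1-\epsilon$, the fraction of the energy beyond $K'v/\Gamma$ never exceeds $\epsilon$.}
\medskip

{\it Proof.} The first part is a quantitative form of the usual mean-free-path argument. The mean velocity field $\langle\cos t\sqrt H\rangle f$ is obtained from $f$ by a Fourier multiplier. The longitudinal element of this multiplier is $\int\cos\omega t\,J(Q,d\omega)$. At $t=1/10\Gamma$ it differs from $\cos v|Q|t$ by at most $\Gamma t+1/10=1/5$.

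Let $f_t$ have the Fourier transform $\hat f\cos v|Q|t$. Then
$${\rm Re}\,(f_t,\langle\dot u\rangle)\ge\|f_t\|^2-\|f_t\|/5 .$$
As $vt\to\infty$, $\|f_t\|^2\to1/2$. By non-stationary phase, the norm of $f_t$ in $|x|<vt/2$ tends to zero. The norm of $\langle\dot u\rangle$ in $|x|>vt/2$ is therefore at least $2^{-1/2}-1/5-o(1)>1/2$. By Jensen's inequality, the mean kinetic energy there is at least a quarter of the total energy.

For the second part, apply Theorem 1 to $A=A_0$, whose current spectrum is concentrated at $\omega=v|Q|$. In Eq.~(\ref{res}), take for $g$ the product of $\omega^2/Q^2$ and a bump of unit height supported within $\Gamma$ of $\pm v|Q|$. The weight of $J^R$ within $\Gamma$ of $v|Q|$ is then at least $1-C(1/\Gamma R+R^{-\kappa})$. This exceeds $95\%$ for $R=C_1v/\Gamma$, with $C_1$ fixed and $\Gamma$ small. Parts (3) and (4) of Theorem 1, with the remark following its proof, conclude with $K'=C_1K$. $\Box$

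\medskip
The opposite behavior is compatible with the same spectra.

\medskip\noindent{\bf Proposition 3.} {\it For every glass there is an ensemble of solids of period $R$ that satisfies part (2) of Theorem 1 and almost surely has purely absolutely continuous spectrum.}
\medskip

{\it Proof.} Repeat periodically the fields $A$ and $P$ of a cube of side $R$, with a uniformly random origin. Replace the resulting stiffness $A_{\rm per}$ by $(1-\sigma)A_{\rm per}+\sigma A_0$, with $\sigma$ uniform in $[0,1/R]$. A ball of radius $r$ meets a face with probability at most $Cr/R$. The proof of part (2) thus applies with faces in place of shells.

A periodic elliptic operator has purely absolutely continuous spectrum unless it has a flat band, that is, an eigenvalue common to all Bloch vectors $k$ \cite{Kuch}. At each $k$, the eigenvalues form countably many analytic functions of $\sigma\in[0,1]$ \cite{Kato}.

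Suppose that flat bands occur for uncountably many $\sigma$. Then one branch at $k=0$ belongs to a flat band for uncountably many $\sigma$. For each $k$ it agrees with some branch at $k$ on an uncountable set, and hence identically. At $\sigma=1$ this gives a flat band of the homogeneous solid, which is impossible. So only countably many $\sigma$ are excluded. $\Box$

\medskip
These results bear on the interpretation of Ref.~\cite{Duval} in three ways.

(1) Its claim that a linear dispersion need not mean propagation is now a theorem, and it holds for lines as sharp as one wishes. The Ioffe--Regel parameter $vQ/\Gamma$ can be arbitrarily large, and the contrast arbitrarily small, while every mode is localized. The ingredient proposed there, Bragg reflection by locally periodic elastic heterogeneities, is enough to produce this. Here it accounts for the confinement, whereas the dispersion comes from the matter between the shells.

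(2) The confinement cannot be tighter than a constant times $v/\Gamma$. Modes confined to a few heterogeneities can thus account only for broad lines.

(3) No combination of the three inelastic spectra, measured at a finite resolution, decides whether the modes are localized. A boson peak, its enhancement in Raman scattering, and a $Q^2$ linewidth are all shared by a solid with only localized modes and by a solid with only Bloch waves.

The scope of the results should be stated. They concern harmonic continuum elasticity. The smallest admissible $R$ is not estimated, and it is large when $\delta$ is small. The shells are designed, and they create long-range correlations. There is therefore no conflict with the extended low-frequency modes found for short-range disorder \cite{Mossa}, or with the bounds of Ref.~\cite{DG}. It is not claimed that real glasses contain such shells. The nanometric order seen by small angle scattering in Ref.~\cite{Duval} is not in question.

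\section{CONCLUSION}

At any finite resolution, the Raman, neutron and X-ray spectra of any harmonic glass are reproduced by a solid in which all vibrations are localized. They are also reproduced by one in which all are Bloch waves. A linear dispersion of width $\Gamma$ establishes that energy travels a distance of order $v/\Gamma$, and it establishes no larger distance, even in an isotropic three-dimensional solid of arbitrarily weak contrast. Whether the vibrations of a given glass carry energy further has to be decided by a transport measurement or by additional knowledge of its structure.

\end{document}
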